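\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\I{{\bf 1}}

\begin{document}
\title{\bf Viterbi training and posterior decoding\\ for hidden Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viterbi training estimates emission parameters from the subsamples cut out by the most probable labelling. Its bias can be corrected once the empirical measures of these subsamples are known to converge. For hidden Markov chains this follows from regeneration, which random fields lack. We prove the convergence for planar fields, for every finite-range prior and every boundary condition, under a rank condition on the emission densities. For attractive priors we also construct barriers and the infinite Viterbi alignment. Both results fail in every dimension above two. Finally, we treat the posterior probabilities used by the EM algorithm. For every stationary planar Markov field with positive, linearly independent emission densities, they are asymptotically unaffected by the labels outside a large window. This proves the stationary case of a conjecture of Rebeschini and van Handel.
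\end{abstract}

\section{Introduction}

A hidden Markov random field consists of unobserved labels $Y_v$, $v\in\Z^d$, and of observations $X_v$ that are conditionally independent given the labels. For $d=1$ this is a hidden Markov model (HMM). For $d=2$ it is the standard model of image segmentation \cite{GG,Besag,GPS}. Its emission parameters can be estimated by the EM algorithm, which weights each observation by the posterior probabilities of its label. The usual alternative is {\em Viterbi training} (VT), which computes a most probable labelling, called an {\em alignment}, and then treats it as the truth. Procedures of this kind have long been used for images \cite{Besag,LD}.

VT is biased. Lember and Koloydenko \cite{LK07,LK08} proposed to subtract the limiting bias at every iteration, and called the result {\em adjusted Viterbi training} (VA). For the correction to be defined, the empirical measure $\hat P_k$ of the observations assigned to class $k$ must have a limit:
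\begin{equation}\label{goal}
\hat P_k\Rightarrow Q_k\quad\text{a.s.}
\end{equation}
For chains they proved \eqref{goal} by constructing {\em barriers}. These are blocks of observations that force the alignment through a given state, whatever is observed elsewhere. Barriers yield an infinite alignment and make it regenerative. Related and later results are in \cite{CR,KL2,LK10,KuL,LS1,LS2}.

This theory relies on the fact that a single site disconnects the line. In the plane a barrier has to surround the region that it protects, and there are no regeneration times. The boundary of a window of side $L$ contributes a term of order $L$ to the log-posterior, and it might therefore decide the labelling of the whole window. We thus ask: {\em does the segmentation of a large image have a limit that is determined by the model, and not by the treatment of the boundary?} We prove the following.
\begin{enumerate}
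\item For $d\le2$, \eqref{goal} holds for every finite-range prior and every boundary condition, provided that the log-likelihood ratios have linearly independent gradients (Theorem \ref{main}). Hence VA is well defined for images and has the true parameter as an asymptotic fixed point (Corollary \ref{va}).
\item For $d\le 2$ and attractive priors, barriers exist and the alignments converge site by site (Theorem \ref{barriers}).
\item For $d\ge3$ both statements are false. The first fails even for a correctly specified model whose hidden field is finitely dependent (Proposition \ref{three}).
\item For $d\le2$ and every stationary Markov field with positive, linearly independent emission densities, the labels outside a large window carry asymptotically no information about the labels at its centre, once the observations are given (Theorem \ref{post}).
\end{enumerate}
The fourth statement needs no smoothness, monotonicity or mixing. Rebeschini and van Handel \cite[\S5]{RvH} showed that conditioning on noisy observations can destroy the mixing of a planar field. Their example rests on a symmetry of the observations. They conjectured that this cannot happen when every label is observed through a binary symmetric channel, and they proved this for monotone fields. Theorem \ref{post} proves the conjecture for all stationary fields, and for much more general channels.

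One comparison replaces regeneration in all the proofs. Perturb the law of every observation in the window by an amount $A/L$, where $A$ is large and fixed. The total effect on the log-posterior has order $AL^{d-1}$, which exceeds anything that the boundary can do. The relative entropy of the perturbation is only of order $A^2L^{d-2}$. So for $d\le2$, events that are typical before the perturbation remain typical after it. For alignments we perturb the observations along a vector field. For posterior probabilities we make the channel slightly less noisy, and then restore the noise one site at a time.

The comparison comes from the proof by Aizenman and Wehr \cite{AW} of the Imry--Ma phenomenon for spin systems with i.i.d.\ disorder. Their uniqueness theorem for the planar random field Ising model is the prototype of Theorem \ref{barriers}. Dario, Harel and Peled \cite{DHP} gave a quantitative version for independent Gaussian disorder. For Gaussian emissions with a common covariance, their theorem can be applied conditionally on $Y$, and it shows that the class frequencies are insensitive to the boundary. Theorem \ref{main} gives the convergence of the whole empirical measures, for dependent data and general smooth densities. Proposition \ref{three} is a reduction to a theorem of Imbrie \cite{Imbrie,DZ}. Bounding the influence of the boundary by its entropy, and averaging over the noise level, is also a known idea; see El Alaoui and Montanari \cite{EM}. By itself it gives conclusions for almost every noise level. Theorem \ref{post} has no exceptional levels, and this is where the dimension matters.

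Some questions are not settled here. The rank condition requires observations of dimension at least $K-1$ for $K$ classes. We do not prove sitewise convergence of the alignments for priors that are not attractive, such as the Potts prior with three or more classes. We do not study VA as the number of iterations tends to infinity. All proofs are given in the Appendix.

\section{Viterbi training on a lattice}

\subsection{The model}

Let $S$ be a finite set and let $Y=(Y_v)_{v\in\Z^d}$ be a stationary $S$-valued field. Given $Y$, the observations $X_v$ are independent. The observation $X_v$ has density $g_{Y_v}$ with respect to a $\sigma$-finite measure $\lambda$ on a standard Borel space $\mathcal X$. Our windows are the cubes
$$\Lambda_L=\{-\lfloor L/2\rfloor,\ldots,\lceil L/2\rceil-1\}^d,\qquad |\Lambda_L|=L^d .$$
We call $Y$ a {\em Markov field} if there is an $R<\infty$ with the following property. For every cube $\Lambda$, the labels $Y_\Lambda$ and $Y_{\Lambda^c}$ are conditionally independent given $Y_{\partial\Lambda}$, where $\partial\Lambda$ is the set of sites outside $\Lambda$ within distance $R$ of it.

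During training, alignments are computed with parameters that need not be the true ones. We therefore specify a separate {\em working model}, which has three parts:
\begin{itemize}
\item a map $\kappa$ from $S$ onto the set of {\em classes} $\{1,\ldots,K\}$, so that states may share an emission distribution;
\item densities $f_1,\ldots,f_K$, with logarithms $\ell_k=\ln f_k$;
\item a {\em prior} $\Phi:S^B\to\R$, where $B\subset\Z^d$ is finite and contains $0$.
\end{itemize}
The working model is {\em correctly specified} if $g_s=f_{\kappa(s)}$ and $Y$ is a Gibbs field for the weights $\exp\sum_v\Phi(\sigma_{v+B})$. The Potts prior is the case $S=\{1,\ldots,K\}$, $\kappa(s)=s$ and $\Phi(\sigma)=\beta\sum_{i=1}^d\I\{\sigma_0=\sigma_{e_i}\}$.

All our results on alignments use the following assumption.
\begin{itemize}
\item[(S)] The field $Y$ is ergodic, $\mathcal X=\R^D$, and $\lambda$ is Lebesgue measure. The $g_s$ are positive and $C^1$, and the $f_k$ are positive and $C^2$.
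\end{itemize}
Under (S) the pair $(X,Y)$ is ergodic, being a factor of the product of $Y$ and an i.i.d.\ field.

\subsection{Alignments and training}

For a finite $\Lambda$ and $\sigma\in S^\Lambda$, define the {\em score}
\begin{equation}\label{score}
H_\Lambda(\sigma)=\sum_{v\in\Lambda}\Bigl(\ell_{\kappa(\sigma_v)}(X_v)-\max_k\ell_k(X_v)\Bigr)+\sum_{v:\,v+B\subset\Lambda}\Phi(\sigma_{v+B}).
\end{equation}
The subtracted maximum does not depend on $\sigma$. Its purpose is to ensure that $|\max H_\Lambda|\le C|\Lambda|$.

\begin{definition}
An {\em alignment with free boundary} on $\Lambda$ is a maximizer of $H_\Lambda$. For an {\em alignment with boundary condition} $\tau\in S^{\Lambda^c}$, we put $\sigma=\tau$ outside $\Lambda$ and extend the second sum in \eqref{score} to all $v$ such that $v+B$ meets $\Lambda$. A sequence $\sigma^L\in S^{\Lambda_L}$ is {\em near-optimal} if
$$\max H_{\Lambda_L}-H_{\Lambda_L}(\sigma^L)=o(L^d).$$
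\end{definition}

A boundary condition adds $O(L^{d-1})$ bounded terms to the score. Hence every sequence of alignments is near-optimal, even if the boundary conditions depend on the data.

The wider class also matters for computation. Exact maximization is NP-hard for the Potts prior \cite{BVZ}. However, one can cut a planar window into squares of side $l$ and run the Viterbi algorithm along the rows of each square. If $l\to\infty$ and $l=o(\ln L)$, the result is near-optimal and takes time $L^{2+o(1)}$.

A labelling $\sigma^L$ defines the empirical measures
$$\hat P^L_k(A)=\frac{\sum_{v\in\Lambda_L}\I\{X_v\in A,\ \kappa(\sigma^L_v)=k\}}{\sum_{v\in\Lambda_L}\I\{\kappa(\sigma^L_v)=k\}} .$$
Suppose that $f_k$ depends on a parameter $\theta_k$. The procedure of \cite{LK07} then takes the following form.
\begin{center}\underline{Adjusted Viterbi training}\end{center}
\begin{enumerate}
\item Start from some $\theta^0=(\theta^0_1,\ldots,\theta^0_K)$.
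\item Align the data using $\theta^j$. Let $\hat\mu^L_k(\theta^j)$ be the maximum likelihood estimate of $\theta_k$ based on $\hat P_k^L$.
\item Put $\theta^{j+1}=\hat\mu^L(\theta^j)+\theta^j-\mu(\theta^j,\theta^j)$ and return to step 2.
\end{enumerate}
Here $\mu(\theta,\eta)$ is the limit of $\hat\mu^L(\theta)$ when the data are generated with the parameter $\eta$. Ordinary VT puts $\theta^{j+1}=\hat\mu^L(\theta^j)$ instead. Our first task is to show that the limit $\mu$ exists.

\section{Boundary effects and barriers}

\subsection{The main lemma}

The next lemma describes the statistics of an alignment that the boundary cannot change. It needs no rank condition.

\begin{lemma}\label{key}
Let $d\le2$ and assume (S). For each $s\in S$, let $\xi(\cdot,s)$ be a compactly supported $C^1$ vector field on $\R^D$, and put
$$u_k(x,s)=\xi(x,s)\cdot\nabla\ell_k(x).$$
There is a constant $a$ such that, almost surely, every near-optimal sequence satisfies
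$$L^{-d}\sum_{v\in\Lambda_L}u_{\kappa(\sigma^L_v)}(X_v,Y_v)\to a .$$
\end{lemma}

We shall combine the lemma with one of the following two conditions.
\begin{itemize}
\item[(R)] For almost every $x$, the vectors $\nabla(\ell_k-\ell_K)(x)$, $k<K$, are linearly independent.
\item[(M)] On some open set of full measure there is a $C^1$ vector field $\xi_0$ such that $\xi_0\cdot\nabla\ell_1<\cdots<\xi_0\cdot\nabla\ell_K$.
\end{itemize}
For Gaussian densities with a common covariance, (R) says that the means are affinely independent. For positive real-analytic densities, (R) holds as soon as the vectors are independent at one point, because their Gram determinant is analytic. In particular, it holds for any two distinct densities of this kind. Condition (R) implies (M), as one sees by taking a linear combination of the dual basis. Condition (M) also holds for any number of scalar Gaussian classes with a common variance and increasing means.

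\subsection{Barriers}

\begin{definition}
Let $F$ be a subset of a cube $\Lambda$. The observations $X_\Lambda$ form a {\em barrier} for $F$ if all alignments on $\Lambda$, with all boundary conditions $\tau$, agree on $F$.
\end{definition}

An alignment on a window containing $\Lambda+B-B$ restricts to an alignment on $\Lambda$ with some boundary condition. So a barrier fixes the labels on $F$ whatever is observed elsewhere, just as it does for chains.

We call the working model {\em attractive} if $S=\{1,\ldots,K\}$, $\kappa(s)=s$, and
$$\Phi(\sigma\vee\sigma')+\Phi(\sigma\wedge\sigma')\ge\Phi(\sigma)+\Phi(\sigma')$$
for the coordinatewise maximum and minimum. Examples are the two-class Potts (Ising) prior and the priors built from $-\beta|\sigma_u-\sigma_v|$ or $-\beta(\sigma_u-\sigma_v)^2$, all with $\beta\ge0$.

\begin{theorem}\label{barriers}
Let $d\le2$, assume (S) and (M), and let the working model be attractive. Then almost surely every finite set has a barrier. There is a field $V$, which is a translation-covariant function of $X$, with the following property. Almost surely, every sequence of alignments on $\Lambda_L$ converges to $V$ site by site and agrees with $V$ at all but $o(L^d)$ sites of $\Lambda_L$.
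\end{theorem}

The field $V$ is the planar Viterbi process. The triple $(X,Y,V)$ is ergodic, so the frequencies of all local patterns in the alignment converge.

\subsection{A counterexample}

\begin{example}\label{ex}
Let $s_v$ be i.i.d.\ uniform signs. Given the signs, attach independent marks $t_{v,i}\in\{0,1\}$ to the edges $\{v,v+e_i\}$, with law $r(\cdot\,|s_v,s_{v+e_i})$, where
$$r(1|s,s')=3/4\ \text{ if }s=s',\qquad r(1|s,s')=1/2\ \text{ if }s\ne s'.$$
Put $Y_v=(s_v,t_{v,1},\ldots,t_{v,d})$ and $\kappa(Y_v)=s_v$. The field $Y$ is finitely dependent, and it is a Gibbs field for $\Phi=\sum_i\ln r(t_{0,i}|s_0,s_{e_i})$. Let $\gamma_\epsilon$ be the $N(0,\epsilon^2)$ density, and let the two classes emit according to
$$f_\pm(x)=(1\pm\tanh x)\,\gamma_\epsilon(x).$$
This model is correctly specified. It satisfies (S), and it satisfies (R) because $\ell_+(x)-\ell_-(x)=2x$.
\end{example}

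\begin{proposition}\label{three}
Let $d\ge3$, and let $\epsilon$ in Example \ref{ex} be small enough. Consider the two constant boundary conditions $(+,1,\ldots,1)$ and $(-,1,\ldots,1)$. The frequency of class $+$ in the alignment converges almost surely to $w$ under the first and to $1-w$ under the second, where $w>1/2$. The mean of $\hat P_+^L$ also has different limits under the two conditions.
\end{proposition}

If the two conditions are used alternately, the output of a single step of VT does not converge. The proof shows that an Ising prior produces the same sign alignments from these data. Hence Theorem \ref{barriers} fails for $d\ge3$ as well.

\section{Limit theorems}

\subsection{Empirical measures}

\begin{theorem}\label{main}
Let $d\le2$ and assume (S) and (R). There are measurable functions $p_k:\R^D\times S\to[0,1]$ with $\sum_kp_k=1$ and the following property. If $\psi(X_0,Y_0,k)$ is integrable for each $k$, then almost surely every near-optimal sequence satisfies
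\begin{equation}\label{lim}
L^{-d}\sum_{v\in\Lambda_L}\psi\bigl(X_v,Y_v,\kappa(\sigma_v^L)\bigr)\to\E\sum_kp_k(X_0,Y_0)\,\psi(X_0,Y_0,k).
\end{equation}
In particular, if $w_k=\E p_k(X_0,Y_0)>0$, then almost surely
$$\hat P_k^L\Rightarrow Q_k,\qquad Q_k(A)=w_k^{-1}\,\E\bigl[p_k(X_0,Y_0)\I\{X_0\in A\}\bigr].$$
We have $w_k>0$ whenever $\ell_k-\max_{j\ne k}\ell_j$ is unbounded above. If all $\ell_k(X_0)$ are integrable, then the second sum in \eqref{score}, evaluated at $\sigma^L$ and divided by $L^d$, also converges almost surely to a constant.
\end{theorem}

The choice $\psi(x,s,k)=\I\{\kappa(s)\ne k\}$ shows that the misclassification rate converges. For the Potts prior with $\beta\neq 0$, the last assertion gives the convergence of the proportion of equal neighbours, which is the statistic used to train $\beta$.

\subsection{Adjusted training}

Let $f_k$ be the $N(\theta_k,\Sigma)$ density with known $\Sigma$, so that $\hat\mu^L_k$ is the mean of $\hat P_k^L$. Fix $\Phi$ and the law of the ergodic field $Y$. Let $\Theta$ be the open set of affinely independent $K$-tuples of means.

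\begin{corollary}\label{va}
Let $d\le2$. The limit $\mu(\theta,\eta)$ exists and is continuous on $\Theta\times\Theta$. Suppose that the data are generated with $\theta^*\in\Theta$, and put
$$T(\theta)=\theta+\mu(\theta,\theta^*)-\mu(\theta,\theta).$$
If $\theta^0,T(\theta^0),\ldots,T^{j-1}(\theta^0)$ lie in $\Theta$, then the $j$th iterate of VA converges almost surely to $T^j(\theta^0)$ as $L\to\infty$, whatever boundary conditions are used. In particular, $\theta^*$ is an asymptotic fixed point of VA.
\end{corollary}

\subsection{Posterior probabilities}

We now drop (S). The observation space is arbitrary, and it may be finite.

\begin{theorem}\label{post}
Let $d\le2$ and let $Y$ be a stationary Markov field. Suppose that the densities $g_s$, $s\in S$, are positive and linearly independent in $L^1(\lambda)$. Then for every finite $F\subset\Z^d$,
$$\P\bigl(Y_F\in\cdot\mid X,\,Y_{\Lambda_n^c}\bigr)\to\P(Y_F\in\cdot\mid X)\quad\text{a.s.\ as }n\to\infty .$$
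\end{theorem}

This property is called conditional mixing in \cite{RvH}. The hypotheses hold for a binary symmetric channel with error probability $p\notin\{0,\frac12,1\}$. For $p\in\{0,1\}$ the conclusion is trivial, and for $p=\frac12$ it is the mixing of $Y$ itself, which their conjecture assumes. The hypotheses also hold for any number of distinct nondegenerate Gaussian distributions, in any dimension $D$.

Consider the decoder that chooses the most probable label at each site. Its mean error rate on $\Lambda_L$ tends to $1-\E\max_s\P(Y_0=s|X)$ if it uses only $X_{\Lambda_L}$. By Theorem \ref{post}, the limit is the same if it is also told all the labels outside the window.

\section{Appendix}

Throughout, $C$ denotes a constant that may change from line to line. It may depend on the model and on $\xi$, but not on $L$, $N$, $t$, $A$ or $r$.

\subsection{Proof of Lemma \ref{key}}

For a cube $\Lambda$ and $|\epsilon|\le1$, put
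$$U_\Lambda(\sigma)=\sum_{v\in\Lambda}u_{\kappa(\sigma_v)}(X_v,Y_v),\qquad M_\Lambda(\epsilon)=\max_\sigma\bigl(H_\Lambda(\sigma)+\epsilon U_\Lambda(\sigma)\bigr).$$
We write $U_L$, $H_L$ and $M_L$ when $\Lambda=\Lambda_L$. The functions $u_k$ are bounded and Lipschitz in $x$, and $|M_\Lambda(\epsilon)|\le C|\Lambda|$.

\subsubsection{The limiting score}

Tile $\Z^d$ with translates of $\Lambda_L$, and consider the tiles contained in $\Lambda_N$. They miss at most $CLN^{d-1}$ sites of $\Lambda_N$, and at most $CN^d/L$ of the sets $v+B\subset\Lambda_N$ meet more than one tile. Comparing in both directions, we see that $M_N(\epsilon)$ differs from the sum of $M_\Lambda(\epsilon)$ over these tiles by at most $C(N^d/L+LN^{d-1})$. For the lower bound, concatenate maximizers on the tiles, and give each remaining site a class that maximizes $\ell_k(X_v)$. Averaging over the $L^d$ shifts of the tiling gives
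$$\Bigl|M_N(\epsilon)-L^{-d}\sum_{v:\,v+\Lambda_L\subset\Lambda_N}M_{v+\Lambda_L}(\epsilon)\Bigr|\le C(N^d/L+LN^{d-1}).$$
By the ergodic theorem,
$$\limsup_N\bigl|N^{-d}M_N(\epsilon)-L^{-d}\E M_L(\epsilon)\bigr|\le C/L\quad\text{a.s.}$$
Hence $N^{-d}M_N(\epsilon)$ converges almost surely, and in $L^1$, to a constant $e(\epsilon)$. Since $N^{-d}M_N$ is uniformly Lipschitz, the convergence holds for all $\epsilon$ simultaneously. The function $e$ is convex. Let $a_-\le a_+$ be its one-sided derivatives at $0$.

A near-optimal sequence satisfies $M_L(\epsilon)\ge M_L(0)-o(L^d)+\epsilon U_L(\sigma^L)$. Let $L\to\infty$, and then let $\epsilon\to0$ from either side. We obtain
\begin{equation}\label{between}
a_-\le\liminf L^{-d}U_L(\sigma^L)\le\limsup L^{-d}U_L(\sigma^L)\le a_+ .
\end{equation}
It remains to prove that $a_-=a_+$.

\subsubsection{Both values are attained at a cost of order $L^{d-1}$}

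Let $\sigma$ maximize $H_N+\epsilon U_N$, where $|\epsilon|\le1/L$, and let $\Lambda\subset\Lambda_N$ be a cube of side $L$. Replacing $\sigma$ on $\Lambda$ by a maximizer of $H_\Lambda$ cannot increase $H_N+\epsilon U_N$. It changes $\epsilon U_N$, and the terms of $H_N$ that cross the boundary of $\Lambda$, by $O(L^{d-1})$. So there is a constant $C_0$, independent of $L$ and $N$, such that
\begin{equation}\label{cheap}
H_\Lambda(\sigma)\ge M_\Lambda(0)-C_0L^{d-1}.
\end{equation}
Let $m^+_L$ and $m^-_L$ be the largest and the smallest value of $L^{-d}U_L(\sigma)$ among the labellings that satisfy \eqref{cheap} with $\Lambda=\Lambda_L$. We claim that
\begin{equation}\label{attain}
m_L^+\to a_+\quad\text{and}\quad m_L^-\to a_-\quad\text{in probability.}
\end{equation}

Take $\epsilon=1/L$, let $N$ be a multiple of $L$, and let $\sigma$ maximize $H_N+\epsilon U_N$. Then $\epsilon U_N(\sigma)\ge M_N(\epsilon)-M_N(0)$. Split $\Lambda_N$ into cubes of side $L$. On each of them $\sigma$ satisfies \eqref{cheap}, so stationarity gives
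$$\E m^+_L\ge\frac{\E M_N(\epsilon)-\E M_N(0)}{\epsilon N^d}\ \xrightarrow[N\to\infty]{}\ \frac{e(\epsilon)-e(0)}{\epsilon}\ge a_+ .$$
On the other hand, the variables $m^+_L$ are uniformly bounded, and $\limsup m_L^+\le a_+$ almost surely by \eqref{between}. Thus $\E(m_L^+-a_+)^+\to0$. Together with $\E m_L^+\ge a_+$, this gives $\E|m^+_L-a_+|\to0$. The argument for $m^-_L$ is the same, with $\epsilon=-1/L$.

Now fix $t>0$ and put $\epsilon=t/L$. Using the labellings that realize $m_L^\pm$ as competitors, we get
\begin{equation}\label{gain}
M_L(\epsilon)-M_L(0)\ge(t\,m_L^+-C_0)L^{d-1},\qquad M_L(-\epsilon)-M_L(0)\ge(-t\,m_L^--C_0)L^{d-1}.
\end{equation}
These inequalities hold for every realization of the data.

\subsubsection{Moving the observations}

Put $\tilde X_v=X_v+\epsilon\xi(X_v,Y_v)$ for $v\in\Lambda_L$. A tilde will mark quantities computed from $(\tilde X,Y)$.

For large $L$, the map $x\mapsto x+\epsilon\xi(x,s)$ is a diffeomorphism that equals the identity outside a fixed compact set. Its Jacobian is $1+O(\epsilon)$. Since $g_s$ is positive and $C^1$, the map sends $g_s$ to a density $\tilde g_s$ with $|\tilde g_s/g_s-1|\le C\epsilon$. Therefore
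$$\int(\tilde g_s/g_s)^2g_s\,d\lambda=1+\int(\tilde g_s/g_s-1)^2g_s\,d\lambda\le1+C\epsilon^2 .$$
Given $Y$, the observations are independent. So the density of the law of $(\tilde X,Y)_{\Lambda_L}$ with respect to the law of $(X,Y)_{\Lambda_L}$ has second moment at most
$$(1+C\epsilon^2)^{L^d}\le e^{Ct^2}.$$
This is the only use of the assumption $d\le2$. By the Cauchy--Schwarz inequality and \eqref{attain}, $\tilde m_L^-\to a_-$ in probability.

Taylor's formula gives, uniformly in $\sigma$,
$$\tilde H_L(\sigma)=H_L(\sigma)+\epsilon U_L(\sigma)+b+O(\epsilon^2L^d),\qquad\tilde U_L(\sigma)=U_L(\sigma)+O(\epsilon L^d),$$
where $b$ does not depend on $\sigma$. Hence, up to errors $O(\epsilon^2L^d)$, we have $\tilde M_L(0)=M_L(\epsilon)+b$ and $\tilde M_L(-\epsilon)=M_L(0)+b$. It follows that
$$\bigl[M_L(\epsilon)-M_L(0)\bigr]+\bigl[\tilde M_L(-\epsilon)-\tilde M_L(0)\bigr]=O(t^2L^{d-2}).$$
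Apply \eqref{gain} to the two brackets and divide by $L^{d-1}$. This gives
$$t(m_L^+-\tilde m_L^-)\le2C_0+O(t^2/L).$$
Letting $L\to\infty$, we obtain $t(a_+-a_-)\le2C_0$. Since $t$ is arbitrary, $a_+=a_-$. \qed

\subsection{Proof of Theorem \ref{barriers}}\label{sec:mono}

We first recall a standard lattice argument \cite{Topkis}, which is valid in every dimension. Let $\sigma$ and $\sigma'$ be alignments on $\Lambda$ with boundary conditions $\tau\le\tau'$. The scores of $\sigma\vee\sigma'$ and $\sigma\wedge\sigma'$ add up to at least the sum of the scores of $\sigma$ and $\sigma'$. Indeed, the emission terms have the same sum, and the prior is attractive. Hence $\sigma\wedge\sigma'$ is an alignment for $\tau$, and $\sigma\vee\sigma'$ is an alignment for $\tau'$.

So there is a largest alignment $V^{+,\Lambda}$ for $\tau\equiv K$ and a smallest alignment $V^{-,\Lambda}$ for $\tau\equiv1$. Every alignment on $\Lambda$ with a boundary condition lies between these two. It follows that $V^{+,\Lambda}$ decreases and $V^{-,\Lambda}$ increases as $\Lambda$ grows. Their limits $V^-\le V^+$ do not depend on the exhausting sequence of cubes, so they are translation-covariant functions of $X$.

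On any cube, each of $V^\pm$ is an alignment with its own boundary condition. Thus their restrictions to $\Lambda_L$ form near-optimal sequences. Apply Lemma \ref{key} with $\xi=\varphi\xi_0$, where $\varphi\ge0$ is $C^1$ and has compact support in the open set of (M). Together with the ergodic theorem, the lemma gives
$$\E\Bigl[\varphi(X_0)\,\xi_0(X_0)\cdot\bigl(\nabla\ell_{V_0^+}(X_0)-\nabla\ell_{V_0^-}(X_0)\bigr)\Bigr]=0 .$$
By (M), the integrand is nonnegative, and it is positive on $\{V^+_0\ne V^-_0,\ \varphi(X_0)>0\}$. Since $\varphi$ is arbitrary, $V^+=V^-$ almost surely. Call this field $V$.

As $S$ is finite, $V^{+,\Lambda_L}$ and $V^{-,\Lambda_L}$ coincide on any finite $F$ for all large $L$. Then $X_{\Lambda_L}$ is a barrier for $F$, and sitewise convergence follows.

Finally, let $r_v<\infty$ be the least $r$ such that the observations on $v+\Lambda_r$ form a barrier for $\{v\}$. An alignment on $\Lambda_L$ equals $V_v$ at $v$ whenever $v+\Lambda_{r_v}+B-B\subset\Lambda_L$. By the ergodic theorem, the upper limit of the proportion of other sites is at most $\P(r_0>r)$, for every $r$. So this proportion tends to $0$. \qed

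\subsection{Proof of Proposition \ref{three}}

The signs are i.i.d.\ and $(f_++f_-)/2=\gamma_\epsilon$. Hence the $X_v$ are i.i.d.\ $N(0,\epsilon^2)$.

Maximize the score over the marks first. An edge then contributes $\ln\frac34$ if its signs agree and $\ln\frac12$ if they do not. The boundary marks equal $1$, so the edges entering the window contribute the same amounts. Thus the signs of the alignment maximize
$$J\sum_{u\sim v}s_us_v+\sum_vX_vs_v,\qquad J=\tfrac12\ln\tfrac32,$$
with all boundary signs equal to $+$, or all equal to $-$. The maximizers $s^{+,\Lambda}$ and $s^{-,\Lambda}$ are almost surely unique. They are the ground states of the random field Ising model with unit coupling and Gaussian field of standard deviation $\epsilon/J$.

We use the following theorem of Imbrie \cite{Imbrie}, in the form of \cite[Theorem 1.1]{DZ} at zero temperature. For $d\ge3$ there is a $c>0$ such that, if $\epsilon/J\le c$, then for all $N\ge1$
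$$\P\bigl(s_0^{+,\Lambda_{2N+1}}=+\bigr)\ge1-e^{-cJ^2/\epsilon^2}.$$
Let $s^\pm$ be the monotone limits constructed in \S\ref{sec:mono}. For small $\epsilon$ we get $w=\P(s_0^+=+)>1/2$, and by symmetry $\P(s^-_0=+)=1-w$. Also $w<1$, because $s_0^+$ is the sign of $X_0$ when $|X_0|>2dJ$.

If $v+\Lambda_r\subset\Lambda_L$, then $s_v^+\le s_v^{+,\Lambda_L}\le s_v^{+,v+\Lambda_r}$. By the ergodic theorem, $s^{+,\Lambda_L}$ therefore agrees with $s^+$ at all but $o(L^d)$ sites. The same holds with $-$ in place of $+$. This proves the claim about frequencies.

Put $b=\E[X_0\I\{s_0^+=+\}]$. Given the other observations, $s^+_0$ is a nondecreasing and nonconstant function of $X_0$, so $b>0$. Symmetry and $\E X_0=0$ give
$$\E[X_0\I\{s_0^-=+\}]=-\E[X_0\I\{s_0^+=-\}]=b .$$
By the Cauchy--Schwarz inequality, the $o(L^d)$ exceptional sites contribute $o(L^d)$ to the sums of observations. So the means of $\hat P^L_+$ converge to $b/w$ and to $b/(1-w)$, respectively, and these differ. \qed

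\subsection{Proof of Theorem \ref{main}}

Let $O$ be the open set on which the vectors in (R) are independent. On $O$ there are $C^1$ vector fields $\zeta_j$, $j<K$, with
$$\zeta_j\cdot\nabla(\ell_k-\ell_K)=\I\{j=k\}.$$
Indeed, take the columns of $G(G^\top G)^{-1}$, where $G$ has columns $\nabla(\ell_k-\ell_K)$.

Fix $j<K$, $y\in S$, and a $C^1$ function $\varphi$ with compact support in $O$. Apply Lemma \ref{key} with $\xi(x,s)=\varphi(x)\I\{s=y\}\zeta_j(x)$. Then
$$u_k(x,s)=u_K(x,s)+\varphi(x)\I\{s=y,\ k=j\}.$$
The averages of $u_K(X_v,Y_v)$ converge by the ergodic theorem. So there is a constant $I_{j,y}(\varphi)$ such that, almost surely and for all near-optimal sequences,
\begin{equation}\label{I}
L^{-d}\sum_{v\in\Lambda_L}\varphi(X_v)\I\{Y_v=y,\ \kappa(\sigma_v^L)=j\}\to I_{j,y}(\varphi).
\end{equation}
By subtraction, \eqref{I} also holds for $j=K$.

For any two functions $\varphi$ and $\varphi'$, the corresponding averages in \eqref{I} differ by at most
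$$L^{-d}\sum_{v\in\Lambda_L}|\varphi-\varphi'|(X_v)\I\{Y_v=y\}.$$
This bound does not involve $\sigma^L$, and it converges to the norm of $\varphi-\varphi'$ in $L^1(\P(X_0\in\cdot\,,Y_0=y))$. Our test functions are dense in this space, because $O$ has full measure. Hence \eqref{I} extends to every integrable $\varphi$.

The functionals $I_{j,y}$ are linear and positive, and their sum over $j$ is $\E[\varphi(X_0)\I\{Y_0=y\}]$. So they have densities $p_j(\cdot,y)\ge0$ that sum to one. This proves \eqref{lim}. Weak convergence follows by applying \eqref{lim} to a countable convergence-determining family of functions.

Suppose that $\ell_k-\max_{j\ne k}\ell_j$ is unbounded above. Then at a positive proportion of the sites it exceeds $2|B|\max|\Phi|+1$. Relabelling such a site from another class to class $k$ raises the score by at least $1$, whatever the other labels are. So a near-optimal sequence gives class $k$ to all but $o(L^d)$ of these sites, and $w_k>0$.

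Finally, $L^{-d}H_{\Lambda_L}(\sigma^L)\to e(0)$. If the $\ell_k(X_0)$ are integrable, the normalized first sum in \eqref{score} converges by \eqref{lim}. Hence so does the second. \qed

\subsection{Proof of Corollary \ref{va}}

Realize the data for all $\eta$ at once, as $X_v=\eta_{\kappa(Y_v)}+Z_v$ with i.i.d.\ $N(0,\Sigma)$ noise $Z_v$. For $\theta\in\Theta$, condition (R) holds, and each $\ell_k-\max_{j\ne k}\ell_j$ is unbounded above. So $\mu(\theta,\eta)$ exists by Theorem \ref{main}. Write $\hat\mu^L(\theta,\eta)$ for the subsample means.

Let $(\theta^L,\eta^L)\to(\theta,\eta)\in\Theta\times\Theta$. Up to a term that does not depend on the labelling, the scores for these two pairs differ by at most
$$O\bigl(|\theta^L-\theta|+|\eta^L-\eta|\bigr)\sum_{v\in\Lambda_L}(1+|Z_v|)=o(L^d).$$
Hence alignments for $(\theta^L,\eta^L)$ are near-optimal for $(\theta,\eta)$. Moreover, replacing $\eta^L$ by $\eta$ moves every observation by $o(1)$, uniformly in $v$. Therefore, for each $(\theta,\eta)$, almost surely
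\begin{equation}\label{cc}
\hat\mu^L(\theta^L,\eta^L)\to\mu(\theta,\eta)\quad\text{for all sequences }(\theta^L,\eta^L)\to(\theta,\eta).
\end{equation}

Now let $(\theta_n,\eta_n)\to(\theta,\eta)$. Choose a realization for which \eqref{cc} holds at the limit and at every $(\theta_n,\eta_n)$. Choose $L_n\uparrow\infty$ such that $\hat\mu^{L_n}(\theta_n,\eta_n)$ is within $1/n$ of $\mu(\theta_n,\eta_n)$. Then \eqref{cc} gives $\mu(\theta_n,\eta_n)\to\mu(\theta,\eta)$, so $\mu$ is continuous.

The statement about iterates follows from \eqref{cc} and continuity, by induction on $j$. Clearly $T(\theta^*)=\theta^*$. \qed

\subsection{Proof of Theorem \ref{post}}

We regard laws on $S$ as vectors with the Euclidean norm $|\cdot|$, and we write $X_{\ne v}$ for all the observations except $X_v$. Put
$$\pi=\P(Y_0=\cdot\mid X_{\ne0}),\qquad\pi_r=\P(Y_0=\cdot\mid X_{\Lambda_r\setminus\{0\}}),\qquad\rho_n=\P(Y_0=\cdot\mid X_{\ne0},Y_{\Lambda_n^c}).$$
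By martingale convergence,
$$\Gamma_r:=\E|\pi_r|^2\uparrow\Gamma:=\E|\pi|^2,\qquad\E|\rho_n|^2\downarrow\Gamma^+\ge\Gamma .$$
Also $\E|\rho_n-\pi|^2=\E|\rho_n|^2-\Gamma$. The main step is to prove that $\Gamma^+\le\Gamma$.

\subsubsection{Changing the noise level}

Let $c=\int\min_sg_s\,d\lambda\in(0,1]$ and $q=c^{-1}\min_sg_s$. Define the {\em emission density of level $t$} by
$$g_s^t=tg_s+(1-t)q .$$
Since $0<q/g_s\le1/c$, we have
\begin{equation}\label{ratio}
|g_s^t/g_s-1|\le|t-1|/c .
\end{equation}
So $g_s^t$ is a positive probability density for all $t$ close to $1$, including those with $t>1$.

Let $\mathcal K_v$ be the operation that, with probability $\delta$, replaces the observation at $v$ by an independent draw from $q$. It turns level $t$ into level $(1-\delta)t$.

Fix $A>1$. For large $L$, put $\Lambda=\Lambda_L$, $\delta=A/L$ and $t=1/(1-\delta)$, and order the sites of $\Lambda$. For each $v\in\Lambda$ we consider two laws for $Y$ and observations $x=x_\Lambda$. Under both, $Y$ has its given law, and the observations are conditionally independent given $Y$. Their levels are as follows.
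\begin{center}
\begin{tabular}{c|c|c}
 & sites before $v$ & the site $v$ and later sites\\ \hline
$\P_v$ & $1$ & $t$\\
$\P'_v$ & $1-\delta$ & $1$
\end{tabular}
\end{center}
For both laws, applying $\mathcal K_v$ leads from $v$ to the next site. Define
$$a_v=\P_v(Y_v=\cdot\mid Y_{\partial\Lambda},\,x_{\Lambda\setminus\{v\}}),\qquad b_v=\P'_v(Y_v=\cdot\mid x_{\Lambda\setminus\{v\}}).$$
All densities are positive, so Bayes' formula defines $b_v$ as a function of $x$, and we may evaluate it under $\P_v$ too.

Under $\P_v$ all levels are at least $1$. Observations of level $1$ can be produced from them by independent randomization. Jensen's inequality and the Markov property therefore give
\begin{equation}\label{oracle}
\E_v|a_v|^2\ge\E\bigl|\P(Y_v=\cdot\mid Y_{\partial\Lambda},X_{\Lambda\setminus\{v\}})\bigr|^2=\E\bigl|\P(Y_v=\cdot\mid Y_{\Lambda^c},X_{\ne v})\bigr|^2\ge\Gamma^+ .
\end{equation}
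The last step uses stationarity and the fact that $\Lambda\subset v+\Lambda_n$ for large $n$.

\subsubsection{On average, $a_v$ is close to $b_v$}

Let $\mu_v$ be the law of $(Y_{\partial\Lambda},x)$ under $\P_v$. Let $\nu_v$ be the product of the law of $Y_{\partial\Lambda}$ and the law of $x$ under $\P'_v$. Write $\mathcal D(\cdot\|\cdot)$ for relative entropy.

For the first site $v_1$, the quantity $\mathcal D(\mu_{v_1}\|\nu_{v_1})$ is a sum of two terms. One is the mutual information between $Y_{\partial\Lambda}$ and $x$, which is at most $|\partial\Lambda|\ln|S|$. The other is the relative entropy between the laws of $x$ at levels $t$ and $1$. Conditioning on $Y$ and using \eqref{ratio}, we bound it by $C\delta^2L^d$. Thus
\begin{equation}\label{start}
\mathcal D(\mu_{v_1}\|\nu_{v_1})\le CL^{d-1}+C\delta^2L^d .
\end{equation}

Let $\mu_v^\circ$ and $\nu_v^\circ$ be the marginals obtained by omitting $x_v$. Given the remaining variables, $x_v$ has density $\sum_sa_v(s)g^t_s$ under $\mu_v$, and density $\sum_sb_v(s)g_s$ under $\nu_v$. By the chain rule,
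$$\mathcal D(\mu_v\|\nu_v)=\mathcal D(\mu^\circ_v\|\nu^\circ_v)+\Delta_v,\qquad\Delta_v:=\E_v\,\mathcal D\Bigl(\sum_sa_v(s)g_s^t\,\Big\|\,\sum_sb_v(s)g_s\Bigr).$$
We have $\mu_v\mathcal K_v=(1-\delta)\mu_v+\delta\,\mu_v^\circ\otimes q$, and likewise for $\nu_v$. Joint convexity of relative entropy gives
$$\mathcal D(\mu_v\mathcal K_v\|\nu_v\mathcal K_v)\le(1-\delta)\mathcal D(\mu_v\|\nu_v)+\delta\,\mathcal D(\mu^\circ_v\|\nu^\circ_v)=\mathcal D(\mu_v\|\nu_v)-\delta\Delta_v .$$
The left side is the relative entropy for the next site, so these inequalities telescope. By \eqref{start},
$$L^{-d}\sum_{v\in\Lambda}\Delta_v\le\frac{CL^{d-1}+C\delta^2L^d}{\delta L^d}=\frac CA+\frac{CA}L .$$

Linear independence of the $g_s$ gives $|z|\le C\|\sum_sz_sg_s\|_1$ for all $z\in\R^S$. Also $\|g^t_s-g_s\|_1\le C\delta$. So Pinsker's inequality yields $\E_v|a_v-b_v|\le C(\Delta_v^{1/2}+\delta)$, and by Jensen's inequality
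\begin{equation}\label{ab}
\limsup_{L\to\infty}L^{-d}\sum_{v\in\Lambda}\E_v|a_v-b_v|\le CA^{-1/2}.
\end{equation}

\subsubsection{$b_v$ is close to a local function}

Fix $r$, and suppose that $v+\Lambda_r\subset\Lambda$. Let $\pi_{r,v}(x)$ be the function that defines $\pi_r$, applied to the observations on $(v+\Lambda_r)\setminus\{v\}$. Let $\chi$ be the unit vector in $\R^S$ that indicates $Y_v$.

Under $\P'_v$ we can obtain $x$ from the original observations $X$ by applying $\mathcal K_u$ at the sites $u$ before $v$. Then $x$ and $X$ agree on $v+\Lambda_r$ with probability at least $1-r^d\delta$. Hence
$$\E'_v|\chi-\pi_{r,v}|^2\le1-\Gamma_r+2r^d\delta .$$
Moreover, $b_v$ is a function of $X_{\ne v}$ and of independent randomization, so $\E'_v|\chi-b_v|^2\ge1-\Gamma$. Since $b_v$ is the conditional expectation of $\chi$ given $x_{\Lambda\setminus\{v\}}$, orthogonality gives
$$\E'_v|b_v-\pi_{r,v}|^2=\E'_v|\chi-\pi_{r,v}|^2-\E'_v|\chi-b_v|^2\le\Gamma-\Gamma_r+2r^d\delta .$$

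We now transfer this bound to $\P_v$. Given $Y$, the density $d\P_v/d\P'_v$ is a product of $L^d$ factors that are independent under $\P'_v$. Each has mean one and, by \eqref{ratio}, lies within $C\delta$ of one. So the second moment of the density is at most
$$(1+C\delta^2)^{L^d}\le e^{CA^2}.$$
Here we use $d\le2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bpi}
\E_v|b_v-\pi_{r,v}|\le e^{CA^2}\bigl(\Gamma-\Gamma_r+2r^d\delta\bigr)^{1/2}.
\end{equation}
Finally, the law of $x_{v+\Lambda_r}$ under $\P_v$ is within $Cr^d\delta$ of the law of $X_{v+\Lambda_r}$ in total variation. Thus
\begin{equation}\label{loc}
\E_v|\pi_{r,v}|^2\le\Gamma_r+Cr^d\delta .
\end{equation}

Probability vectors have norm at most $1$, so
$$|a_v|^2\le|\pi_{r,v}|^2+2|a_v-b_v|+2|b_v-\pi_{r,v}| .$$
Take expectations under $\P_v$, average over the sites with $v+\Lambda_r\subset\Lambda$, and let $L\to\infty$. By \eqref{oracle} and \eqref{ab}--\eqref{loc},
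$$\Gamma^+\le\Gamma_r+CA^{-1/2}+2e^{CA^2}(\Gamma-\Gamma_r)^{1/2}.$$
Let first $r\to\infty$ and then $A\to\infty$. This gives $\Gamma^+\le\Gamma$, so the backward martingale $\rho_n$ converges to $\pi$ almost surely. By stationarity, and because the limit does not depend on the centre of the cubes,
\begin{equation}\label{site}
\P(Y_v=\cdot\mid X_{\ne v},Y_{\Lambda_n^c})\to\P(Y_v=\cdot\mid X_{\ne v})\quad\text{a.s., for every }v.
\end{equation}

\subsubsection{From one site to a finite set}

Put
$$\pi^F=\P(Y_F=\cdot\mid X_{F^c}),\qquad\rho^F_n=\P(Y_F=\cdot\mid X_{F^c},Y_{\Lambda_n^c}),\qquad\rho^F=\lim_n\rho_n^F .$$
For a law $p$ on $S^F$, define the positive density
$$G_p(z)=\sum_{\alpha\in S^F}p(\alpha)\prod_{u\in F}g_{\alpha_u}(z_u).$$
Let $G_p^{(v)}$ be its integral over $z_v$. For $v\in F$, the conditional density of $X_v$ given $(X_{\ne v},Y_{\Lambda_n^c})$ is $G_{\rho_n^F}/G^{(v)}_{\rho_n^F}$. Given $X_{\ne v}$ alone, it is $G_{\pi^F}/G^{(v)}_{\pi^F}$. Hence \eqref{site} shows that, almost surely,
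\begin{equation}\label{brook}
G_{\rho^F}(z)/G_{\pi^F}(z)=G^{(v)}_{\rho^F}(z)/G^{(v)}_{\pi^F}(z)\quad\text{at }z=X_F .
\end{equation}

The pair $(\rho^F,\pi^F)$ is a function of $(X_{F^c},Y_{\Lambda_n^c})$. Given these variables, $X_F$ has a positive density. So, almost surely, \eqref{brook} holds for $\lambda^F$-almost every $z$. Its right side does not depend on $z_v$. As this is true for each $v\in F$, the ratio $G_{\rho^F}/G_{\pi^F}$ is constant almost everywhere. The constant is $1$, since both functions are densities.

The products $\prod_ug_{\alpha_u}(z_u)$ are linearly independent, and therefore $\rho^F=\pi^F$. By Bayes' formula, the two conditional laws in the theorem arise from $\rho^F_n$ and $\pi^F$ on multiplying by $\prod_{u\in F}g_{\alpha_u}(X_u)$ and normalizing. The first thus converges to the second. \qed

\end{document}
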